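\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ll}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\RHom}{\Rr\!\Hom}

\begin{document}
\title{Completing Rigid Bundles to Tilting Bundles on Rational Surfaces}
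\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector bundle on a smooth projective rational surface $X$ with $\Ext^1(V,V)=0$ and $\Hom(V,V\otimes\omega_X^m)=0$ for all $m\ge1$. We show that $V$ is a direct summand of a tilting bundle with the same two properties. The case $V=0$ gives the existence theorem of Hille and Perling. If $-K_X$ is effective, for instance if $X$ is toric, it follows that every partial tilting bundle is a summand of a tilting bundle. On these surfaces every exceptional sequence of vector bundles extends to a full one. The last statement fails on the blow up of the plane in ten points that do not lie on a cubic. The proofs combine universal extensions with torsion pairs and work in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}

Since Beilinson's work on projective spaces \cite{Bei}, tilting bundles have been used to describe coherent sheaves by modules over finite dimensional algebras. Hille and Perling proved that every smooth projective rational surface has one \cite[Theorem 1.1]{HP}. Some later results prescribe a part of the bundle. Tomonaga found on every weak del Pezzo surface a tilting bundle that contains $\cO$ and has an endomorphism algebra of global dimension two \cite{Tom}. Bakhtary showed that the pull back of a tilting bundle to a blow up is a summand of a tilting bundle, provided the smooth centre has a tilting bundle too \cite[Theorem 1.1]{Bak}. He also reduced the completion of a bundle generating an admissible subcategory to the existence of a suitable silting object in the complement \cite[Theorem 3.1]{Bak}.

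We ask which bundles on a rational surface can be prescribed as a summand. The model is Bongartz's lemma, which completes any rigid module of projective dimension one to a tilting module \cite{Bon}. In homological dimension two there is no such general principle. It fails for modules \cite{RS}, and Krah's phantom shows that it fails for presilting complexes on a rational surface \cite{Krah,Kalck}.

All surfaces in this paper are smooth and projective over an algebraically closed field $k$ of any characteristic. We write $\omega=\cO(K)$ for the canonical bundle and $V\omega^m$ for $V\otimes\omega^m$. A coherent sheaf $V$ is {\sl rigid} if $\Ext^1(V,V)=0$. A vector bundle is {\sl partial tilting} if it is rigid and $\Ext^2(V,V)=0$. It is {\sl tilting} if it also {\sl generates}, that is, if the smallest thick subcategory $\langle V\rangle$ containing it is $\cD^b(X)$. We call $V$ {\sl adjoint-free} if
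$$
\Hom(V,V\omega^m)=0\quad\text{for all } m\ge1 .
$$
For $m=1$ this is Serre dual to $\Ext^2(V,V)=0$. The name comes from the case $V=\cO\oplus\cO(C)$ for a curve $C$ on a rational surface, where the condition says that all adjoint systems $|C+mK|$ are empty.

\begin{Thm}\label{Tmain}
Let $X$ be any rational surface. A vector bundle on $X$ is a direct summand of an adjoint-free tilting bundle if and only if it is rigid and adjoint-free.
\end{Thm}

The zero bundle gives the theorem of Hille and Perling. In general we assume nothing about the rank, the stability or the endomorphism algebra of the given bundle, and the subcategory it generates need not be admissible.

Call $X$ {\sl anticanonical} if $H^0(X,\omega^{-1})\neq0$. The anticanonical curve may be reducible or non-reduced, so all toric surfaces and all rational surfaces with $K^2\ge0$ are included. On these surfaces the analogue of Bongartz's lemma holds with no further hypothesis.

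\begin{Thm}\label{Tanti}
On an anticanonical rational surface every partial tilting bundle is a direct summand of a tilting bundle.
\end{Thm}

One can also control the slopes of the complement. Let $H$ be a nef divisor and $\mu_H(G)=c_1(G)\cdot H/\rk G$. We say that a torsion-free sheaf has {\sl $H$-slopes in} $(b,a]$ if $\mu_H\le a$ for all its non-zero subsheaves and $\mu_H>b$ for all its non-zero torsion-free quotients.

\begin{Thm}\label{Tslope}
Let $H$ be a nef divisor on a rational surface with $K\cdot H<0$, and let $a\in\Rr$. Every rigid bundle with $H$-slopes in $(a+K\cdot H,\,a]$ is a direct summand of a tilting bundle with $H$-slopes in the same interval. In particular, every rigid $\mu_H$-semistable bundle is a direct summand of a tilting bundle.
\end{Thm}

The parallel problem for exceptional sequences is to extend a given sequence to a full one. Kuleshov and Orlov solved it on del Pezzo surfaces \cite{KO}. Kuleshov treated sequences of bundles when $|-K|$ is base point free and $K^2>1$ \cite{Kul}, and Ishii, Okawa and Uehara treated all sequences on the second Hirzebruch surface \cite{IOU}. For vector bundles our method needs no positivity of $-K$.

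\begin{Thm}\label{Texc}
Let $X$ be a rational surface.

{\rm a)} Every exceptional sequence of vector bundles with adjoint-free direct sum is a subsequence of a full exceptional sequence of vector bundles with adjoint-free direct sum.

{\rm b)} Every adjoint-free tilting bundle is an iterated extension of the members of a full exceptional sequence of vector bundles with no $\Ext^2$ between its members.

If $X$ is anticanonical, then {\rm a)} applies to all exceptional sequences of vector bundles and {\rm b)} applies to all tilting bundles.
\end{Thm}

The hypothesis in a) cannot be removed, and it cannot be weakened to the vanishing of $\Ext^2$ (Proposition \ref{Pexample}). For surfaces that are not anticanonical we leave two questions open: whether every tilting bundle is adjoint-free, and whether every partial tilting bundle has a complement. The same example shows that at least one of them has a negative answer.

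The proof takes place in certain categories of torsion-free sheaves, which we call windows. There is no $\Ext^2$ in a window, so universal extensions behave as they do for a hereditary algebra. Every adjoint-free bundle lies in a window. The main step shows that the completion property survives when a window is cut into two parts and one part is twisted by $\omega$. This is a version for torsion pairs of the rotation of a helix \cite{Bondal}. After finitely many such moves the window is defined by degrees on the fibres of a ruling, and there we can complete by hand.

{\em Outline.}
Section \ref{Srigid} recalls Mukai's lemma and universal extensions. Windows are introduced in Section \ref{Swindows} and compared in Section \ref{Schange}. In Section \ref{Ssurfaces} we treat Hirzebruch surfaces and blow ups and prove Theorems \ref{Tmain}, \ref{Tanti} and \ref{Tslope}. Section \ref{Sexc} contains the proof of Theorem \ref{Texc}, and Section \ref{Sexample} the example.

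\section{Rigid sheaves and universal extensions}\label{Srigid}

In Sections \ref{Srigid} to \ref{Schange} the surface $X$ is arbitrary. All sheaves are coherent, and $\add A$ consists of the direct summands of finite direct sums of copies of $A$. We use Serre duality in the form $\Ext^q(A,B)\simeq\Ext^{2-q}(B,A\omega)^*$. The results of this section are known, and we include the short proofs. The first two go back to Mukai \cite{Muk}, see also \cite{KO}.

\begin{Lemma}\label{Lmukai}
Let $A\stackrel{i}{\lra}V\stackrel{p}{\lra}B\stackrel{\delta}{\lra}A[1]$ be a triangle in $\cD^b(X)$ with $\Hom(A,B)=0=\Ext^2(B,A)$. If $\Ext^1(V,V)=0$, then $\Ext^1(A,A)=0=\Ext^1(B,B)$.
\end{Lemma}

{\sc Proof.}
Let $\alpha\colon A\to A[1]$. The map $\alpha\circ\delta[-1]$ lies in $\Ext^2(B,A)=0$. Hence $i[1]\circ\alpha$ extends to a map $V\to V[1]$, so it is zero. Therefore $\alpha$ is the composition of a map $A\to B$ with $\delta$, and $\alpha=0$. The argument for $B$ is dual.
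\hfill$\Box$

\begin{Cor}\label{Cbundle}
A rigid torsion-free sheaf is locally free.
\end{Cor}

{\sc Proof.}
The double dual $V^{\vee\vee}$ is locally free and $Q=V^{\vee\vee}/V$ has finite length. Thus $\Ext^1(V^{\vee\vee},Q)=0=\Ext^1(Q,V^{\vee\vee})$, and the lemma applies to $Q[-1]\to V\to V^{\vee\vee}$. So $Q$ is rigid. Since $\chi(Q,Q)=0$, we get $\Hom(Q,Q)=0$ and $Q=0$.
\hfill$\Box$
\medskip

{\sc Definition.}
A pair of sheaves $(A,B)$ is {\sl rigid} if
$$
\Ext^1(A,A)=\Ext^1(B,B)=\Ext^1(A,B)=0 .
$$
For such a pair let $d=\dim\Ext^1(B,A)$. As in \cite[Section 3]{HP}, a basis of this space defines the {\sl universal extension} and the {\sl universal coextension}
$$
0\lra A^d\lra\overline B\lra B\lra0,\qquad
0\lra A\lra\overline A\lra B^d\lra0 .
$$
We put $P(A,B)=A\oplus\overline B$ and $I(A,B)=\overline A\oplus B$.

\begin{Lemma}\label{Luniv}
Let $(A,B)$ be a rigid pair, $P=P(A,B)$ and $I=I(A,B)$. Then $\Ext^1(P,A\oplus B)=0=\Ext^1(A\oplus B,I)$. The sheaves $P$ and $I$ are rigid, and $\langle P\rangle=\langle A\oplus B\rangle=\langle I\rangle$.
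\end{Lemma}

{\sc Proof.}
The connecting map $\Hom(A^d,A)\to\Ext^1(B,A)$ is surjective and $A$ is rigid, so $\Ext^1(\overline B,A)=0$. Moreover $\Ext^1(\overline B,B)=0$, because $\Ext^1(A\oplus B,B)=0$. This proves the first vanishing, and the second one is dual. Rigidity follows, since $P$ and $I$ are extensions of copies of $A$ and $B$. The last claim can be read off from the two sequences.
\hfill$\Box$

\section{Torsion classes and windows}\label{Swindows}

A {\sl torsion class} is a class $\cT$ of sheaves that contains $0$ and is closed under quotients and extensions. We write $\cT^\perp$ for the class of sheaves $G$ with $\Hom(\cT,G)=0$. It is closed under subsheaves and extensions. As $X$ is noetherian, every sheaf has a largest subsheaf in $\cT$. This is the only subsheaf in $\cT$ with quotient in $\cT^\perp$. Intersections of torsion classes are torsion classes, and so is $\cT\omega^m=\{G\omega^m\mid G\in\cT\}$.
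\medskip

{\sc Definition.}
A torsion class $\cT$ is {\sl adapted} if it contains all torsion sheaves and $\cT\subseteq\cT\omega$. Its {\sl window} is
$$
\cW(\cT)=\cT\omega\cap\cT^\perp .
$$
A rigid sheaf in a window $\cW$ is {\sl completable in $\cW$} if it is a direct summand of a tilting bundle that lies in $\cW$. The window is {\sl complete} if all its rigid sheaves are completable in it.

\begin{Lemma}\label{Lwindow}
Let $\cW=\cW(\cT)$ be a window.

{\rm a)} The sheaves in $\cW$ are torsion-free, and $\cW$ is closed under extensions and direct summands.

{\rm b)} For $A,B\in\cW$ we have $\Hom(A,B\omega^m)=0$ for all $m\ge1$, and $\Ext^2(B,A)=0$. In particular, a rigid sheaf in $\cW$ is an adjoint-free partial tilting bundle.

{\rm c)} Let $P,V\in\cW$ be rigid. If $P$ generates and $\Ext^1(P,V)=0$, then $V$ is completable in $\cW$.
\end{Lemma}

{\sc Proof.}
Part a) follows from the definition. For b) note that $A\omega^{-m}\in\cT\omega^{1-m}\subseteq\cT$ and $B\in\cT^\perp$, and use Serre duality and Corollary \ref{Cbundle}. Part c) is Bongartz's argument \cite{Bon}. The pair $(P,V)$ is rigid, so $I(P,V)$ is rigid and generates. It lies in $\cW$ and has $V$ as a summand. By b) it is a tilting bundle.
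\hfill$\Box$
\medskip

The basic examples come from slopes. Let $H$ be a nef divisor with $K\cdot H<0$. For $a\in\Rr$ let $\cT^H_a$ be the class of sheaves all of whose non-zero torsion-free quotients satisfy $\mu_H>a$. It is closed under quotients. It is also closed under extensions, since saturating a subsheaf of a torsion-free sheaf does not lower $\mu_H$. We have
\begin{equation}\label{Eshift}
\cT^H_a\,\omega^m=\cT^H_{a+mK\cdot H},
\end{equation}
so $\cT^H_a$ is adapted. If a torsion-free sheaf has a subsheaf with $\mu_H>a$, then such a subsheaf of minimal rank lies in $\cT_a^H$. Hence $(\cT^H_a)^\perp$ consists of the torsion-free sheaves with no such subsheaf, and
$$
\cW^H_a:=\cW(\cT^H_a)
$$
is the class of torsion-free sheaves with $H$-slopes in $(a+K\cdot H,\,a]$.
\medskip

{\sc Definition.}
An adapted torsion class $\cT$ is {\sl $H$-bounded} if $\cT^H_a\subseteq\cT\subseteq\cT^H_b$ for some $a$ and $b$. In this case we also call its window $H$-bounded.

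\begin{Lemma}\label{Lexist}
Let $H$ be nef with $K\cdot H<0$. Every adjoint-free vector bundle $V$ lies in an $H$-bounded window.
\end{Lemma}

{\sc Proof.}
The bundle $V$ is a quotient of a sum of line bundles and a subsheaf of another such sum. So there are $b\le a$ with $V\in\cT^H_b\cap(\cT^H_a)^\perp$. Put
$$
\cT=\{G\in\cT^H_b\mid\Hom(G,V\omega^m)=0\text{ for all }m\ge0\}.
$$
This is a torsion class with $\cT\omega^{-1}\subseteq\cT$. It contains $\cT^H_a$, because $V\omega^m\in(\cT^H_a)^\perp$ for $m\ge0$. Thus $\cT$ is adapted and $H$-bounded. By construction $V\in\cT^\perp$. Finally $V\omega^{-1}\in\cT$, since $V$ is adjoint-free.
\hfill$\Box$

\section{Change of windows}\label{Schange}

In this section we show that all $H$-bounded windows are complete as soon as one of them is. We call two adapted torsion classes $(\cT,\cT')$ {\sl neighbours} if $\cT\subseteq\cT'\subseteq\cT\omega$. They define two subclasses
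$$
\cA=\cT'\cap\cT^\perp,\qquad\cB=\cT\omega\cap(\cT')^\perp
$$
of $\cW=\cW(\cT)$. For $V\in\cW$ the largest subsheaf in $\cT'$ gives an exact sequence
$$
0\lra V_\cA\lra V\lra V_\cB\lra0,\qquad V_\cA\in\cA,\quad V_\cB\in\cB,
$$
which is compatible with direct sums. We call a rigid pair $(A,B)$ in $\cA\times\cB$ {\sl completable} if there is a rigid pair $(A',B')$ in $\cA\times\cB$ such that $A\in\add A'$, $B\in\add B'$ and $A'\oplus B'$ generates.

\begin{Lemma}\label{Lcut}
Let $(\cT,\cT')$ be neighbours, and let $V\in\cW$ be rigid.

{\rm a)} The pair $(V_\cA,V_\cB)$ is rigid. Every rigid pair $(A,B)$ in $\cA\times\cB$ satisfies $\RHom(A,B)=0$.

{\rm b)} The sheaf $V$ is completable in $\cW$ if and only if $(V_\cA,V_\cB)$ is completable.

{\rm c)} The window $\cW$ is complete if and only if all rigid pairs in $\cA\times\cB$ are completable.
\end{Lemma}

{\sc Proof.}
a) We have $\Hom(\cA,\cB)=0$, and $\Ext^2$ vanishes on $\cW$. This gives the second claim. By Lemma \ref{Lmukai} it also shows that $V_\cA$ and $V_\cB$ are rigid. The vanishing of $\Ext^2$ makes both maps
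$$
\Ext^1(V,V)\lra\Ext^1(V,V_\cB)\lra\Ext^1(V_\cA,V_\cB)
$$
surjective, so the last group is zero.

b) If $V$ is a summand of a tilting bundle $T\in\cW$, then $(T_\cA,T_\cB)$ completes $(V_\cA,V_\cB)$. Conversely, let $(A',B')$ complete $(V_\cA,V_\cB)$ and put $P=P(A',B')\in\cW$. By Lemma \ref{Luniv} the sheaf $P$ is rigid, it generates, and $\Ext^1(P,A'\oplus B')=0$. Hence $\Ext^1(P,V)=0$, and Lemma \ref{Lwindow}\,c) applies.

c) Given a rigid pair $(A,B)$ in $\cA\times\cB$, the sheaf $P=P(A,B)\in\cW$ is rigid with $P_\cA=A^{d+1}$ and $P_\cB=B$. So c) follows from a) and b).
\hfill$\Box$
\medskip

If $(\cT,\cT')$ are neighbours, then so are $(\cT',\cT\omega)$. The two subclasses of $\cW(\cT')$ defined by these new neighbours are
$$
\cT\omega\cap(\cT')^\perp=\cB\qquad\text{and}\qquad\cT'\omega\cap(\cT\omega)^\perp=\cA\omega .
$$
So both windows are built from the same two pieces, up to a twist and in opposite order. To compare them we use a theorem of Bondal and Kapranov \cite[Section 2]{BK}: for a smooth projective variety, the inclusion of each component of a semiorthogonal decomposition of $\cD^b(X)$ has both adjoints.

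\begin{Lemma}\label{Lrotate}
A pair $(A,B)$ in $\cA\times\cB$ is rigid if and only if the pair $(B,A\omega)$ in $\cB\times\cA\omega$ is rigid. In this case one of them is completable if and only if the other one is.
\end{Lemma}

{\sc Proof.}
The first claim follows from $\Ext^1(B,A\omega)\simeq\Ext^1(A,B)^*$. For the second it is enough to show that, for any rigid pair $(A,B)$ in $\cA\times\cB$, the sheaf $A\oplus B$ generates if and only if $B\oplus A\omega$ does.

Assume that $A\oplus B$ generates. Since $\RHom(A,B)=0$, the thick subcategories $\langle B\rangle$ and $\langle A\rangle$ form a semiorthogonal decomposition of $\cD^b(X)$. In particular,
$$
\langle A\rangle=\{G\mid\RHom(G,B)=0\}.
$$
The inclusion of $\langle B\rangle$ has a right adjoint. Thus $\cD^b(X)$ is generated by $B$ and the objects $G$ with $\RHom(B,G)=0$. By Serre duality this condition means $\RHom(G\omega^{-1},B)=0$, that is $G\in\langle A\omega\rangle$. So $B\oplus A\omega$ generates. Conversely, if $B\oplus A\omega$ generates, the same argument shows that $A\omega\oplus B\omega$ generates, and then so does $A\oplus B$.
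\hfill$\Box$

\begin{Thm}\label{Tchange}
Let $H$ be nef with $K\cdot H<0$, and let $\cW_1$ and $\cW_2$ be $H$-bounded windows.

{\rm a)} The window $\cW_1$ is complete if and only if $\cW_2$ is complete.

{\rm b)} A rigid sheaf $V\in\cW_1\cap\cW_2$ is completable in $\cW_1$ if and only if it is completable in $\cW_2$.
\end{Thm}

{\sc Proof.}
We first prove both statements for the windows of two neighbours $(\cT,\cT')$. For a) apply Lemma \ref{Lcut}\,c) to $(\cT,\cT')$ and to $(\cT',\cT\omega)$, and compare by Lemma \ref{Lrotate}. A sheaf $V$ in both windows lies in $\cB$. Its pair is $(0,V)$ in the first window and $(V,0)$ in the second. So b) follows from Lemma \ref{Lcut}\,b) and Lemma \ref{Lrotate}.

In general write $\cW_i=\cW(\cT_i)$ with $\cT_i$ being $H$-bounded, and put
$$
\cS_j=\cT_1\omega^j\cap\cT_2\qquad(j\ge0).
$$
These are adapted torsion classes with
$$
\cS_j\subseteq\cS_{j+1}\subseteq\cT_1\omega^{j+1}\cap\cT_2\omega=\cS_j\omega ,
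$$
so $(\cS_j,\cS_{j+1})$ are neighbours. We have $\cS_0=\cT_1\cap\cT_2$. By \eqref{Eshift} and boundedness, $\cS_j=\cT_2$ for large $j$. A sheaf in $\cW_1\cap\cW_2$ lies in $\cT_1\omega\cap\cT_2\omega\subseteq\cS_j\omega$ and in $\cT_2^\perp\subseteq\cS_j^\perp$, hence in every $\cW(\cS_j)$. Thus a) and b) hold for the two windows $\cW(\cT_1\cap\cT_2)$ and $\cW_2$. By symmetry they hold for $\cW(\cT_1\cap\cT_2)$ and $\cW_1$.
\hfill$\Box$

\section{Complete windows on rational surfaces}\label{Ssurfaces}

It remains to find one complete window. We start on a Hirzebruch surface and proceed by blow ups. The restriction to rational curves used here is familiar from \cite{KO} and from the theory of prioritary sheaves \cite{Wal}.

\begin{Lemma}\label{Lrestrict}
Let $H$ be nef with $K\cdot H<0$, and let $C\simeq\Pp^1$ be a curve with $C\cdot H=0$. If $V\in\cW^H_a$ is rigid, then $V|_C\simeq\cO_C(d)^\alpha\oplus\cO_C(d-1)^\beta$ for some $d,\alpha,\beta$.
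\end{Lemma}

{\sc Proof.}
The bundle $V(-C)$ also lies in $\cW^H_a$, so $\Ext^2(V,V(-C))=0$. The exact sequence
$$
\Ext^1(V,V)\lra\Ext^1_C(V|_C,V|_C)\lra\Ext^2(V,V(-C))
$$
shows that $V|_C$ is rigid. The degrees of the summands of a rigid bundle on $\Pp^1$ differ by at most one.
\hfill$\Box$

\begin{Prop}\label{Phirz}
Let $p\colon X\to\Pp^1$ be a Hirzebruch surface with fibre $F$. Then $\cW^F_0$ is complete.
\end{Prop}

{\sc Proof.}
Here $K\cdot F=-2$. Let $S$ be a section of $p$, and let $V\in\cW_0^F$ be rigid. We claim that there are bundles $M$ and $N$ on $\Pp^1$, possibly zero, and an exact sequence
\begin{equation}\label{Ehirz}
0\lra p^*M\lra V\lra(p^*N)(-S)\lra0 .
\end{equation}
We may assume $V\ne0$. By Lemma \ref{Lrestrict} the restriction of $V$ to a fibre is $\cO(d)^\alpha\oplus\cO(d-1)^\beta$, where we can take $\alpha>0$. These numbers are determined by rank and degree, so they are the same for all fibres. By cohomology and base change $M'=p_*(V(-dS))$ is locally free of rank $\alpha$, and $(p^*M')(dS)$ is a subbundle of $V$. The quotient restricts to $\cO(d-1)^\beta$ on every fibre, so it has the form $(p^*N')((d-1)S)$. The $F$-slopes of $V$ lie in $(-2,0]$. Hence either $d=0$, or $d=-1$ and $\beta=0$. Both cases give \eqref{Ehirz}.

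The outer terms of \eqref{Ehirz} are sums of line bundles of $F$-slope $0$ and $-1$. They are therefore $V_\cA$ and $V_\cB$ for the neighbours $(\cT^F_0,\cT^F_{-1})$, and they are rigid by Lemma \ref{Lcut}\,a). So $M$ and $N$ are rigid on $\Pp^1$. Consequently there are integers $r,s$ such that $V_\cA\in\add A'$ and $V_\cB\in\add B'$, where
$$
A'=\cO(rF)\oplus\cO((r+1)F),\qquad B'=\cO(sF-S)\oplus\cO((s+1)F-S).
$$
The pair $(A',B')$ lies in $\cA\times\cB$ and is rigid, since $\Rr p_*\cO=\cO$ and $\Rr p_*\cO(-S)=0$. Its sum generates by the projective bundle formula \cite{Orl}. Now use Lemma \ref{Lcut}\,b).
\hfill$\Box$

\begin{Prop}\label{Pblow}
Let $\pi\colon Y\to X$ be the blow up of a point, let $H$ be a nef divisor on $X$ with $K_X\cdot H<0$, and let $a\in\Rr$. Then $\cW_X=\cW^H_a$ is complete if and only if $\cW_Y=\cW^{\pi^*H}_a$ is complete.
\end{Prop}

{\sc Proof.}
Let $E$ be the exceptional curve. We use the blow up formula \cite{Orl}: the functor $\Ll\pi^*$ is fully faithful, its image consists of the objects $G$ with $\RHom(G,\cO_E(-1))=0$, and together with the exceptional sheaf $\cO_E(-1)$ this image generates $\cD^b(Y)$.

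We have $K_Y\cdot\pi^*H=K_X\cdot H$ and $E\cdot\pi^*H=0$. Thus slopes on both surfaces depend only on the restriction to the common open set $Y\setminus E$. Subsheaves and torsion-free quotients extend from this open set. So if torsion-free sheaves on $Y$ and on $X$ agree there, then the first lies in $\cW_Y$ exactly when the second lies in $\cW_X$. Also $\cW_Y$ is stable under $\otimes\,\cO(\pm E)$.

Call a rigid $V\in\cW_Y$ {\sl normalized} if $V|_E\simeq\cO_E^\alpha\oplus\cO_E(-1)^\beta$. By Lemma \ref{Lrestrict} this can always be achieved by twisting with a multiple of $E$. For normalized $V$ the kernel of $V\to\cO_E(-1)^\beta$ is a vector bundle. Its restriction to $E$ is an extension of $\cO_E^\alpha$ by $\cO_E(-1)^\beta\otimes\cO(-E)=\cO_E^\beta$, hence trivial. So the kernel is $\Ll\pi^*W$ for some $W$. All derived fibres of $W$ lie in degree zero, so $W$ is a vector bundle. We obtain
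\begin{equation}\label{Eblow}
0\lra\pi^*W\lra V\lra\cO_E(-1)^\beta\lra0,\qquad W=\Rr\pi_*V\in\cW_X .
\end{equation}
We have $\Hom(\pi^*W,\cO_E(-1))=0$ and
$$
\Ext^2(\cO_E(-1),\pi^*W)\simeq\Hom(\pi^*W,\cO_E(-2))^*=0 .
$$
By Lemma \ref{Lmukai} the bundle $\pi^*W$ is rigid, and so is $W$.

Assume that $\cW_X$ is complete. It is enough to complete a normalized $V\in\cW_Y$. The bundle $W$ in \eqref{Eblow} is a summand of a tilting bundle $T\in\cW_X$. The pair $(\pi^*T,\cO_E(-1))$ is rigid. By Lemma \ref{Luniv} the sheaf $P=P(\pi^*T,\cO_E(-1))$ is rigid, it generates, and $\Ext^1(P,\pi^*T\oplus\cO_E(-1))=0$. By \eqref{Eblow} we get $\Ext^1(P,V)=0$.

We check that $P$ is torsion-free. Its torsion subsheaf $P_0$ embeds into $\cO_E(-1)$, and $P/P_0\in\cW_Y$. In the exact sequence
$$
\Ext^1(P,\pi^*T)\lra\Ext^1(P_0,\pi^*T)\lra\Ext^2(P/P_0,\pi^*T)
$$
both outer terms vanish. If $P_0=\cO_E(-j)$ with $j\ge1$, then the middle term is dual to $H^1(\cO_E(-j-1))^{\rk T}\ne0$. So $P_0=0$ and $P\in\cW_Y$. By Lemma \ref{Lwindow}\,c) the bundle $V$ is completable in $\cW_Y$.

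Conversely, assume that $\cW_Y$ is complete, and let $V\in\cW_X$ be rigid. Then $\pi^*V$ is a summand of a tilting bundle $T\in\cW_Y$. Choose $j$ so that $T(jE)$ is normalized. By \eqref{Eblow} the complex $W=\Rr\pi_*(T(jE))$ is a rigid bundle in $\cW_X$. It generates, because $\Rr\pi_*$ is essentially surjective. So $W$ is a tilting bundle. If $V\ne0$, then $T(jE)|_E$ has a summand $\cO_E(-j)$, which forces $j\in\{0,1\}$. In both cases $\Rr\pi_*\cO(jE)=\cO$, so $V$ is a summand of $W$.
\hfill$\Box$

\begin{Thm}\label{Tcomplete}
Let $X$ be a rational surface and $H$ a nef divisor with $K\cdot H<0$. Then every $H$-bounded window on $X$ is complete.
\end{Thm}

{\sc Proof.}
First let $X\not\simeq\Pp^2$. Then $X$ is an iterated blow up of a Hirzebruch surface. Let $F$ be the pull back of a fibre. By Propositions \ref{Phirz} and \ref{Pblow} the window $\cW^F_0$ on $X$ is complete. By Theorem \ref{Tchange}\,a) so is every $F$-bounded window.

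Now let $V$ be a rigid sheaf in an $H$-bounded window $\cW$. It is an adjoint-free bundle, so by Lemma \ref{Lexist} it also lies in an $F$-bounded window. Hence it is a summand of an adjoint-free tilting bundle $T$. By Lemma \ref{Lexist} again, $T$ lies in an $H$-bounded window $\cW'$. Then $V\in\cW\cap\cW'$ is completable in $\cW'$. By Theorem \ref{Tchange}\,b) it is completable in $\cW$.

For $X=\Pp^2$ let $\pi\colon Y\to X$ be the blow up of a point. We have just shown that $\cW^{\pi^*H}_0$ is complete. So $\cW^H_0$ is complete by Proposition \ref{Pblow}, and we conclude by Theorem \ref{Tchange}\,a).
\hfill$\Box$
\medskip

{\sc Proof.} (of Theorems \ref{Tmain} and \ref{Tslope})\\
Theorem \ref{Tslope} says that $\cW^H_a$ is complete, which is a case of Theorem \ref{Tcomplete}. In Theorem \ref{Tmain} the two conditions are necessary, since they pass to direct summands. For the converse choose a nef $H$ with $K\cdot H<0$, for instance a line in $\Pp^2$ or the divisor $F$ above. By Lemma \ref{Lexist} a rigid adjoint-free bundle lies in an $H$-bounded window. This window is complete, and all its objects are adjoint-free.
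\hfill$\Box$
\medskip

{\sc Proof.} (of Theorem \ref{Tanti})\\
A non-zero section of $\omega^{-1}$ gives injections $\omega^m\to\omega$ for $m\ge1$. For a partial tilting bundle $V$ we get $\Hom(V,V\omega^m)\subseteq\Hom(V,V\omega)\simeq\Ext^2(V,V)^*=0$. So Theorem \ref{Tmain} applies.
\hfill$\Box$
\medskip

The pairwise non-isomorphic indecomposable summands of a tilting bundle form a basis of the Grothendieck group $K_0(X)$. Hence generation can be tested by counting.

\begin{Cor}\label{Ccount}
Let $V$ be a rigid adjoint-free bundle on a rational surface $X$. Its pairwise non-isomorphic indecomposable summands form part of a basis of $K_0(X)$. The bundle $V$ is tilting if and only if their number is $\rk\Pic X+2$.
\hfill$\Box$
\end{Cor}

{\sc Remark.}
For $V\ne0$ the rationality of $X$ follows from the other hypotheses in Theorem \ref{Tmain}. Indeed, $H^0(\omega^m)$ embeds into $\Hom(V,V\omega^m)$, so all plurigenera vanish. Then $H^2(\cO)=0$, and $\Pic^0X$ is an abelian variety of dimension $h^1(\cO)$. By rigidity $V\otimes L\simeq V$ for all $L$ near $\cO$, and determinants give $L^{\rk V}\simeq\cO$. Hence $h^1(\cO)=0$, and Castelnuovo's criterion applies.

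\section{Exceptional sequences and quasi-hereditary algebras}\label{Sexc}

Recall that a sheaf $E$ is {\sl exceptional} if $\RHom(E,E)=k$. An {\sl exceptional sequence} $(E_1,\ldots,E_t)$ consists of exceptional objects with $\RHom(E_j,E_i)=0$ for $j>i$, and it is {\sl full} if its sum generates. We obtain such sequences by cutting a window into many pieces.

Fix a window $\cW=\cW(\cT)$. A {\sl chain} is a sequence of torsion classes
$$
\cT=\cU_0\subseteq\cU_1\subseteq\ldots\subseteq\cU_s=\cT\omega .
$$
Each $\cU_i$ is adapted, since $\cU_i\subseteq\cT\omega\subseteq\cU_i\omega$, and $(\cT,\cU_i)$ are neighbours. The classes $\cU_i\cap\cU_{i-1}^\perp\subseteq\cW$ are the {\sl slices} of the chain. For $V\in\cW$ let $V_i$ be the largest subsheaf in $\cU_i$. This is the unique filtration of $V$ whose $i$th {\sl factor} $G_i=V_i/V_{i-1}$ lies in the $i$th slice for all $i$.

\begin{Lemma}\label{Lfactors}
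If $V\in\cW$ is rigid, then its factors are rigid and $\RHom(G_i,G_j)=0$ for $i<j$.
\end{Lemma}

{\sc Proof.}
Lemma \ref{Lcut}\,a) shows first that $V_j$ is a rigid sheaf in $\cW$, and then that $V_j/V_{i-1}$ is one for $i\le j$. Applied to $V_j/V_{i-1}$ and the neighbours $(\cT,\cU_i)$, it gives $\RHom(G_i,V_j/V_i)=0$. For $i<j$ we use this for $j$ and for $j-1$.
\hfill$\Box$
\medskip

The next lemma is the brick labelling of torsion classes, known for finite dimensional algebras from \cite{Asai,DIRRT}. Here the rank takes the place of the length.

\begin{Lemma}\label{Lbrick}
Let $E$ be a sheaf in the $i$th slice with $\End(E)=k$. Let $\cU^+$ be the smallest torsion class containing $\cU_{i-1}$ and $E$, and let $\cU^-=\{G\in\cU^+\mid\Hom(G,E)=0\}$. Then
$$
\cU_{i-1}\subseteq\cU^-\subseteq\cU^+\subseteq\cU_i ,
$$
and $\cU^+\cap(\cU^-)^\perp$ consists of the iterated extensions of copies of $E$.
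\end{Lemma}

{\sc Proof.}
The inclusions are clear, and $E$ and its iterated extensions lie in $\cU^+\cap(\cU^-)^\perp$. We claim that a non-zero map $\varphi\colon G\to E$ with $G\in\cU^+$ is surjective with kernel in $\cU^+$. The sheaf $G$ has a finite filtration whose subquotients lie in $\cU_{i-1}$ or are quotients of $E$, and we use induction on its length. Let $G'$ be the first term. If $\varphi(G')=0$, the claim follows from the claim for $G/G'$. Otherwise $G'$ is a quotient of $E$. The composition $E\to G'\to E$ is non-zero, hence invertible. Then $\varphi$ splits, with kernel isomorphic to $G/G'\in\cU^+$.

A non-zero $G\in\cU^+\cap(\cU^-)^\perp$ is not in $\cU^-$, so it has a non-zero map to $E$. By the claim this map is onto, and its kernel is a sheaf of smaller rank in $\cU^+\cap(\cU^-)^\perp$. All sheaves in this class are torsion-free, so induction on the rank finishes the proof.
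\hfill$\Box$

\begin{Prop}\label{Prefine}
Let $V\in\cW$ be rigid. Every chain has a refinement for which each non-zero factor of $V$ is a direct sum of copies of one exceptional vector bundle. Taken in reverse order, these bundles form an exceptional sequence in $\cW$.
\end{Prop}

{\sc Proof.}
There are at most $\rk V$ non-zero factors. Choose a refinement for which their number is maximal, and let $G$ be one of them. Let $E$ be the image of a non-zero endomorphism of $G$ of minimal rank. Being a quotient and a subsheaf of $G$, it lies in the same slice. By minimality every non-zero endomorphism of $E$ is injective. So $\End(E)$ is a finite dimensional domain, and it equals $k$.

Insert the classes $\cU^-\subseteq\cU^+$ of Lemma \ref{Lbrick}. By maximality $G$ lies in one of the three new slices. It is not in $\cU^-$, because it maps onto $E$. It is not in $(\cU^+)^\perp$, because it contains $E$. So it lies in the middle slice and is an iterated extension of $n\ge1$ copies of $E$. Since $G$ is rigid and $\Ext^2$ vanishes on $\cW$, we get
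$$
0<\chi(G,G)=n^2\bigl(1-\dim\Ext^1(E,E)\bigr).
$$
Thus $E$ is exceptional and $G\simeq E^n$. By Corollary \ref{Cbundle} the sheaf $E$ is locally free. The last assertion follows from Lemma \ref{Lfactors}.
\hfill$\Box$
\medskip

{\sc Proof.} (of Theorem \ref{Texc})\\
For b) place the tilting bundle in a window by Lemma \ref{Lexist}, and apply Proposition \ref{Prefine} to the chain $\cT\subseteq\cT\omega$. The resulting sequence is full, since the tilting bundle generates.

For a) let $(E_1,\ldots,E_t)$ be the given sequence. By Lemma \ref{Lexist} and Theorem \ref{Tcomplete} all $E_i$ lie in one complete window $\cW=\cW(\cT)$. Put $V^{(t)}=E_t$ and $V^{(i)}=I(V^{(i+1)},E_i)$ for $i=t-1,\ldots,1$. By induction and Lemma \ref{Luniv} these pairs and sheaves are rigid. So $V=V^{(1)}\in\cW$ is rigid, and it has an increasing filtration with successive quotients $E_t^{n_t},\ldots,E_1^{n_1}$, where all $n_i\ge1$. Let $T\in\cW$ be a tilting bundle with summand $V$.

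For $0\le j\le t$ let $\cU_j$ be the smallest torsion class containing $\cT$ and the last $j$ members of the sequence, and put $\cU_{t+1}=\cT\omega$. Then $E_{t+1-j}$ lies in the $j$th slice. Refine this chain by Lemma \ref{Lbrick}, once for each $E_i$. As the $E_i$ are rigid, the new chain has $\add E_t,\ldots,\add E_1$ among its slices, in this order. The factor of $V$ in the slice $\add E_i$ is $E_i^{n_i}$, so the factor of $T$ in this slice is non-zero.

Now apply Proposition \ref{Prefine} to $T$ and this chain. A refinement replaces each slice by subclasses of it. Hence for each $i$ some non-zero factor of $T$ still lies in $\add E_i$, and the order is unchanged. We obtain an exceptional sequence of bundles that contains $(E_1,\ldots,E_t)$ as a subsequence. It is full because $T$ generates, and its sum is adjoint-free because it lies in $\cW$.

Finally let $X$ be anticanonical. We saw in the proof of Theorem \ref{Tanti} that tilting bundles are adjoint-free. For an exceptional sequence of bundles it is enough, for the same reason, to show $\Hom(E_i,E_j\omega)=0$. If $i\le j$, this space is dual to $\Ext^2(E_j,E_i)=0$. If $i>j$, it embeds into $\Hom(E_i,E_j)=0$.
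\hfill$\Box$
\medskip

{\sc Remark.}
Let $T$ be an adjoint-free tilting bundle and $\varepsilon$ a sequence as in Theorem \ref{Texc}\,b). By \cite[Sections 4 and 5]{HP} the universal extension $P$ of $\varepsilon$ is a tilting bundle with quasi-hereditary endomorphism algebra, and $\RHom(P,-)$ sends sheaves filtered by $\varepsilon$ to modules filtered by standard modules. So $T$ corresponds to a tilting module with a standard filtration. On an anticanonical rational surface every tilting bundle is related in this way to the construction of Hille and Perling, applied to a sequence of vector bundles.

\section{An example on the blow up of ten points}\label{Sexample}

Any nine points of the plane lie on a cubic, so Theorem \ref{Texc}\,a) applies to all exceptional sequences of bundles on their blow up. The same holds for ten points on a cubic. We show that it fails for every other set of ten distinct points. The example is suggested by Coble's rational sextic with ten nodes, whose strict transform lies in $|-2K|$ and therefore has a second adjoint. For the role of adjoints of rational curves see \cite{KM}. For ten general points Krah has found a sequence that cannot be extended \cite{Krah}, but it has non-zero groups $\Ext^2$.

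\begin{Prop}\label{Pexample}
Let $X$ be the blow up of $\Pp^2$ in ten distinct points that do not lie on a cubic.

{\rm a)} The pair $(\cO,\omega^{-2})$ is exceptional, and $\Ext^2(\cO,\omega^{-2})=0$.

{\rm b)} It is not a subsequence of any full exceptional sequence in $\cD^b(X)$.

{\rm c)} The bundle $V=I(\omega^{-2},\cO)$ is partial tilting, and $\Hom(V,V\omega^2)\ne0$.
\end{Prop}

{\sc Proof.}
a) We have $K^2=-1$, so $\chi(\omega^2)=1+K^2=0$. Moreover $h^0(\omega^2)=0$ and $h^2(\omega^2)=h^0(\omega^{-1})=0$. Hence $\RHom(\omega^{-2},\cO)=0$. The group $\Ext^2(\cO,\omega^{-2})$ is dual to $H^0(\omega^3)=0$.

b) Suppose there is such a sequence. Mutate all other members to the left of the pair. Their classes then form a basis of
$$
\Lambda=\{v\in K_0(X)\mid\chi(v)=\chi(v\omega^2)=0\}
$$
in which the matrix of the Euler form is unitriangular. By Riemann--Roch
\begin{align*}
\chi(v\omega^2)-\chi(v)&=2K\cdot c_1(v)-\rk v,\\
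\chi(v,w)-\chi(w,v)&=(\rk w)\,K\cdot c_1(v)-(\rk v)\,K\cdot c_1(w).
\end{align*}
The first formula gives $\rk v=2K\cdot c_1(v)$ on $\Lambda$. By the second, the Euler form is symmetric on $\Lambda$. Its matrix is therefore the identity, so the form is positive definite on $\Lambda$.

Let $h$ be the class of a line and $e_1,\ldots,e_{10}$ the exceptional classes. The divisor $D=10h-3\sum e_i$ satisfies $K\cdot D=0$ and $D^2=10$. Add a multiple of the class of a point to $[\cO(D)]-[\cO]$ to obtain a class $v$ with $\chi(v)=0$. Then $v\in\Lambda$ and $\chi(v,v)=-D^2<0$, a contradiction.

c) The first claim follows from a) and Lemma \ref{Luniv}. For the second note that $\cO$ is a summand of $V$ and a subsheaf of $V\omega^2$.
\hfill$\Box$
\medskip

{\sc Remark.}
For a tilting bundle $T$ on a surface, the global dimension of $R=\End(T)$ is the largest $q$ for which
$$
\Ext_R^q(R^*,R)\simeq\Ext^{4-q}(T,T\omega^2)^*
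$$
is non-zero, compare \cite{BF,Tom}. So all tilting bundles obtained from Theorem \ref{Tmain} have endomorphism algebras of global dimension at most three. A completion of the bundle $V$ in c) would have global dimension four. We do not know whether one exists.

\end{document}
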